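\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{THMA}{Theorem A}
\newtheorem*{THMA'}{Theorem A'}
\newtheorem*{THMB}{Theorem B}
\newtheorem*{THMC}{Theorem C}
\newtheorem*{THMD}{Theorem D}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[Chromatic zeros on the square lattice]{The Limiting Measure of Chromatic Zeros\\ for the Periodic Square Lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mu_{m,n}$ be the normalized counting measure on the zeros of the chromatic polynomial of the $m\times n$ square lattice with periodic boundary conditions. We prove that $\mu_{m,n}$ converges when first $n$ and then $m$ tends to infinity. Thus the $\Z^2$ lattice has a limiting measure of chromatic zeros, on the whole complex plane, in the order of limits used in the transfer matrix literature. This measure has no atoms, and its potential asymptotically dominates that of the tori of every aspect ratio. The existence statement extends to the Potts model at every temperature.

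The proof compares the two transfer matrices of a torus. It rests on a general convergence theorem for polynomials with several indices, which needs no positivity. The same theorem gives a limiting measure of Fisher zeros for the Ising and Potts models on $\Z^d$ in every dimension.
\end{abstract}

\maketitle

\section{Introduction}

We first state our results on chromatic zeros (Section \ref{SEC:CHROM}) and then the general convergence theorem behind them (Section \ref{SEC:GENERAL}).

\subsection{Chromatic zeros on the square lattice}\label{SEC:CHROM}
The chromatic polynomial $P_\Gamma(q)$ of a finite simple graph $\Gamma=(V,E)$ is monic of degree $|V|$. Counting zeros with multiplicity, put
\[
\mu_\Gamma:=\frac1{|V|}\sum_{P_\Gamma(q)=0}\delta_q .
\]
Chio and Roeder \cite{CR} proved that $\mu_\Gamma$ converges along every hierarchical lattice with a $2$-connected generating graph. They introduced these lattices as a tractable substitute for $\Z^2$, and recorded the existence of a limiting measure for $\Z^2$ itself as an open problem.

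Most of what is known about $\Z^2$ comes from strips. One fixes the width $m$, lets the length tend to infinity, and finds the curves on which the zeros accumulate using the Beraha--Kahane--Weiss Theorem \cite{BKW}. One then extrapolates in $m$; see \cite{BS,JS,SS1,SS5}. For periodic boundary conditions we prove that this second limit exists.

For $m,n\ge3$, let $\Gamma_{m,n}$ be the quotient of the square lattice by $m\Z\times n\Z$. Write $P_{m,n}$ for its chromatic polynomial and $\mu_{m,n}:=\mu_{\Gamma_{m,n}}$. Convergence of probability measures always means weak convergence.

\begin{THMA}
For every $m\ge 3$ the limit $\mu_m:=\lim_{n\to\infty}\mu_{m,n}$ exists, and so does
\[
\mu:=\lim_{m\to\infty}\mu_m .
\]
Consequently there is a function $N(m)$ such that $\mu_{m,n}\to\mu$ whenever $m\to\infty$ and $n\ge N(m)$.
\end{THMA}

We call $\mu$ the \emph{limiting measure of chromatic zeros of the periodic square lattice}. The chromatic polynomial is the specialization at $y=0$ of the Potts partition function $Z_\Gamma(q,y)$, recalled in Section \ref{SEC:POTTS}. The range $0\le y<1$ is antiferromagnetic and the range $y>1$ is ferromagnetic.

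\begin{THMA'}
For every fixed $y\ge0$, Theorem A holds for the zeros of $q\mapsto Z_{\Gamma_{m,n}}(q,y)$.
\end{THMA'}

For a compactly supported probability measure $\nu$, let $U^\nu(q):=\int\log|q-z|\,d\nu(z)$. Set
\begin{equation}\label{EQN:KAPPA}
\kappa(q):=\log\big(48(1+|q|)^2\big).
\end{equation}

\begin{THMB}
The measure $\mu$ of Theorem A has the following properties.
\begin{enumerate}
\item[\rm(i)] It is supported in $\{|q|\le32\}$, and $U^\mu\ge0$ on $\C$. A disc of radius $r<1$ centered in $\supp\mu$ has measure at most $\log 64/\log(1/r)$. In particular $\mu$ has no atoms.
\item[\rm(ii)] For almost every $q\in\C$,
\[
U^\mu(q)=\sup_{m,n\ge3}\left(\frac{\log|P_{m,n}(q)|}{mn}-\frac{\kappa(q)}m-\frac{\kappa(q)}n\right).
\]
\item[\rm(iii)] Let $\nu$ be any limit of $\mu_{m,n}$ along a sequence with $\min(m,n)\to\infty$. Then $U^\nu\le U^\mu$. On the unbounded component of $\C\setminus\supp\mu$ the two potentials agree and $\nu$ has no mass. Moreover $\int|q|^2d\nu\le\int|q|^2d\mu$, with equality only if $\nu=\mu$.
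\item[\rm(iv)] If $\Lambda_n$ is the subgraph of $\Z^2$ induced on $[-n,n]^2$, then $\int q^k\,d\mu_{\Lambda_n}\to\int q^k\,d\mu$ for all $k\ge0$.
\end{enumerate}
\end{THMB}

\subsection{Exchanging transfer directions}\label{SEC:GENERAL}
For positive weights, thermodynamic limits are obtained by cutting a large system into pieces and applying subadditivity. This fails for complex $q$, where one edge can change $|P_\Gamma(q)|$ by a factor exponential in $|V|$. A long path and a long cycle show this in the disc $|q-1|<1$.

We use instead the bound $|\Tr M^n|\le(\text{size of }M)\cdot(\text{spectral radius of }M)^n$, which holds for every complex matrix. Suppose that $P_{m,n}(q)$ were the trace of the $n$th power of a matrix of size $K^m$ and spectral radius $\rho_m$. Then
\[
\frac{\log|P_{m,n}(q)|}{mn}\le\frac{\log\rho_m}{m}+\frac{\log K}{n}.
\]
Now fix $n$, let $m\to\infty$, and read the torus in the other direction. The left side should tend to $\frac1n\log\rho_n$. A wide strip therefore does at least as well as any narrow one, up to a small error, and this forces convergence. The next theorem isolates the argument.

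\begin{THMC}
For each $\bn=(n_1,\dots,n_d)$ with all $n_i\ge3$, let $p_\bn$ be a nonconstant monic polynomial, and put $u_\bn:=\log|p_\bn|/\deg p_\bn$. Suppose that:
\begin{enumerate}
\item[\rm(i)] There is a constant $C$ with $u_\bn(z)\le\log(C(1+|z|))$ for all $\bn$ and $z$.
\item[\rm(ii)] For almost every $z\in\C$ there is a finite $k(z)\ge 0$ with the following property. For all $i$ and $\bn$, the limit $L_{i,\bn}(z)\in[-\infty,\infty)$ of $u_\bn(z)$ as the $i$th index alone tends to infinity exists, and
\[
u_\bn(z)\le L_{i,\bn}(z)+k(z)/n_i .
\]
\end{enumerate}
Then, as the indices tend to infinity one after another in any order, the functions $u_\bn$ converge in $L^1_{\rm loc}(\C)$ at each stage, and so do the normalized counting measures of the zeros of $p_\bn$, weakly. The final measure is $\frac1{2\pi}\Delta u$, where the subharmonic function $u$ satisfies
\begin{equation}\label{EQN:SUP}
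u(z)=\sup_\bn\Big(u_\bn(z)-k(z)\sum_{i=1}^d\frac1{n_i}\Big)\qquad\text{for almost every }z.
\end{equation}
In particular, it does not depend on the order.
\end{THMC}

Two things have to be proved before Theorem C applies to $P_{m,n}$.

\medskip
\noindent{\bf First technical issue.} If two dominant eigenvalues have a constant ratio of modulus one, they may cancel for infinitely many lengths, and the limit in (ii) may fail to exist. We exclude this, for every width, by locating all the eigenvalues when $q$ is large (Proposition \ref{PROP:WIDTH}).

\medskip
\noindent{\bf Second technical issue.} For complex $q$, the number $P_{m,n}(q)$ is a sum of powers of eigenvalues with complex amplitudes. We need the total modulus of the amplitudes to be $e^{O(m)}$. A bound $e^{O(m\log m)}$, which is the order of the number of set partitions of a row, would be useless, because $m\to\infty$ while $n$ is fixed. We get the required bound from a loop model on the torus (Proposition \ref{PROP:AMPL}).

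\medskip
The second issue disappears when $q$ is a fixed integer and the variable is the temperature. The zeros of $y\mapsto Z_\Gamma(q,y)$ are called \emph{Fisher zeros}.

\begin{THMD}
Fix integers $q\ge2$ and $d\ge2$. The normalized counting measure of the Fisher zeros of the torus $\Z^d/(n_1\Z\times\dots\times n_d\Z)$ converges as $n_1,\dots,n_d$ tend to infinity one after another. The limit does not depend on the order.
\end{THMD}

This includes the Ising model on $\Z^3$.

\subsection{Earlier work}
Ab\'ert and Hubai \cite{AH} proved that the holomorphic moments of $\mu_\Gamma$ converge along Benjamini--Schramm convergent sequences of bounded degree. This controls the potential outside a disc containing all the zeros, but it does not determine the measure. Toroidal strips of small width were studied by Biggs and Shrock \cite{BS} and by Jacobsen and Salas \cite{JS}. We know of no earlier proof that the limit over widths exists in the region containing the zeros.

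Several of our tools are borrowed. Computing one partition function with two transfer matrices is a classical way to bound the entropy of a model with nonnegative weights; see Calkin and Wilf \cite{CW}. The use of subharmonic functions for fixed width follows Sokal \cite{Sdense}, and the large $q$ behavior of chromatic transfer matrices was studied by Biggs \cite{Biggs}. The oriented loop representation is due to Baxter, Kelland and Wu \cite{BaKeWu}. The use of a greatest common divisor to weight noncontractible loops is due to Di Francesco, Saleur and Zuber \cite{DSZ}. Explicit amplitudes on the torus were computed by Richard and Jacobsen \cite{RJ}. We need only a bound on them, which we prove directly.

\subsection{What is not proved}
The problem in \cite{CR} is posed for the boxes $\Lambda_n$, which have free boundary conditions. Theorem A solves it for periodic boundary conditions, with the two sides tending to infinity in succession. We do not prove convergence of $\mu_{\Lambda_n}$ or of $\mu_{n,n}$, and we give no explicit $N(m)$. For those two sequences we have only parts (iv) and (iii) of Theorem B. A limit for free boxes could differ from $\mu$. Indeed, paths have limit $\delta_1$, while cycles have as limit the uniform measure on $|q-1|=1$.

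\subsection{Structure of the paper}
Section \ref{SEC:BASICS} contains three general lemmas, and Theorem C is proved in Section \ref{SEC:THMC}. The two technical issues are handled in Section \ref{SEC:POTTS}. Theorems A and A' are proved in Section \ref{SEC:THMA}, Theorem B in Section \ref{SEC:THMB}, and Theorem D in Section \ref{SEC:FISHER}.

\section{Basics in Potentials and Power Sums}\label{SEC:BASICS}

\subsection{A compact class of potentials}
Fix $C\ge1$. Let $\mathcal S$ be the set of subharmonic functions $u$ on $\C$ such that $\mu_u:=\frac1{2\pi}\Delta u$ is a probability measure and
\begin{equation}\label{EQN:CLASS}
u(z)\le\log(C(1+|z|)),\qquad\int_{|z|<1}u\,dA\ge-\frac\pi2,\qquad\int\log^+|z|\,d\mu_u\le\log(2C).
\end{equation}
Here $dA$ is area measure. If $p$ is monic and $u=\log|p|/\deg p$ satisfies the first inequality, then $u\in\mathcal S$. Indeed, the mean of $\log|z-a|$ over the unit disc is at least $-1/2$ for every $a$. Also, the third integral equals the mean of $u$ over the unit circle, by Jensen's formula.

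\begin{lemma}\label{LEM:COMPACT}
Suppose that $u_j\in\mathcal S$ converge almost everywhere to a function $f$ with values in $[-\infty,\infty)$. Then $f$ equals some $u\in\mathcal S$ almost everywhere, $u_j\to u$ in $L^1_{\rm loc}$, and $\mu_{u_j}\to\mu_u$.
\end{lemma}

\begin{proof}
A sequence of subharmonic functions that is locally uniformly bounded above either tends to $-\infty$ locally uniformly, or has a subsequence converging in $L^1_{\rm loc}$ to a subharmonic function \cite[Theorem 4.1.9]{H}. The second inequality in \eqref{EQN:CLASS} excludes the first alternative for every subsequence. Every $L^1_{\rm loc}$ limit point equals $f$ almost everywhere, so the whole sequence converges to a subharmonic function $u$.

The Laplacians converge as distributions. The third inequality in \eqref{EQN:CLASS} makes the measures $\mu_{u_j}$ tight, so they converge weakly and $\mu_u$ has mass one. All three inequalities pass to the limit.
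\end{proof}

\subsection{Power sums}

\begin{lemma}\label{LEM:POWER}
Suppose that $a_n=\sum_{i=1}^rc_i\lambda_i^n$ for all $n\ge3$, where $\sum|c_i|\le K$. Put $\rho:=\limsup|a_n|^{1/n}$. Then $|a_n|\le K\rho^n$ for all $n\ge3$.
\end{lemma}

\begin{proof}
Combine the terms with equal $\lambda_i$, and discard those with $c_i\lambda_i=0$. This does not increase $\sum|c_i|$. The series $\sum a_nt^n$ now has a pole at each $1/\lambda_i$, so $|\lambda_i|\le\rho$ for all $i$.
\end{proof}

\begin{lemma}\label{LEM:MODULI}
Let $M(z)$ be a square matrix with entries in $\C[z]$. Suppose that for each $\zeta\ne1$ of modulus one there are infinitely many $z$ at which no $\lambda\neq0$ has both $\lambda$ and $\zeta\lambda$ among the eigenvalues of $M(z)$. Then, for almost every $z$, the sequence $|\ell(M(z)^n)|^{1/n}$ converges for every linear functional $\ell$ on matrices.
\end{lemma}

\begin{proof}
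Write $\det(tI-M(z))=t^k\chi(t,z)$ with $\chi(0,z)\not\equiv0$. Off a finite set of $z$, the distinct roots of $\chi(\cdot,z)$ are nonzero and are given on small discs by holomorphic functions $\lambda_1,\dots,\lambda_r$.

Suppose that $|\lambda_i|=|\lambda_j|$ on a subset of positive area of such a disc, with $i\ne j$. Then $\lambda_i/\lambda_j$ is a constant $\zeta\ne1$ of modulus one. The resultant of $\chi(t,z)$ and $\chi(\zeta t,z)$ with respect to $t$ vanishes on the disc, hence identically. So these two polynomials have a common nonzero root whenever $\chi(0,z)\neq0$, contrary to the hypothesis.

Thus, for almost every $z$, the distinct nonzero eigenvalues of $M(z)$ have distinct moduli. For large $n$ we have $\ell(M(z)^n)=\sum_iQ_i(n)\lambda_i^n$ with polynomials $Q_i$. Either all the $Q_i$ vanish or one term dominates, and in both cases the $n$th root of the modulus converges.
\end{proof}

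\section{Proof of Theorem C}\label{SEC:THMC}

Say that a function $g(n_1,\dots,n_d)$ with values in $[-\infty,\infty]$ is \emph{saturating} if, in each variable separately, its limit at infinity exists and equals its supremum over that variable.

\begin{lemma}\label{LEM:SAT}
If $g$ is saturating, then so is the function $g':=\sup_{n_i}g$ of the remaining variables.
\end{lemma}

\begin{proof}
Let $j\ne i$. For every fixed value of $n_i$,
\[
\liminf_{n_j\to\infty}g'\ \ge\ \lim_{n_j\to\infty}g\ =\ \sup_{n_j}g .
\]
Taking the supremum over $n_i$ gives $\liminf_{n_j\to\infty}g'\ge\sup_{n_j}g'$.
\end{proof}

\begin{proof}[Proof of Theorem C]
Fix $z$ satisfying (ii) and set $g(\bn):=u_\bn(z)-k(z)\sum_j1/n_j$. The limit of $g$ in the $i$th variable is
\[
L_{i,\bn}(z)-k(z)\sum_{j\ne i}1/n_j\ \ge\ g(\bn).
\]
Hence $g$ is saturating. Apply Lemma \ref{LEM:SAT} repeatedly. When the indices in a set $I$ are sent to infinity one after another, each successive limit of $u_\bn(z)$ exists, and the result is
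\[
\sup_{(n_i)_{i\in I}}g(\bn)+k(z)\sum_{j\notin I}1/n_j .
\]
When $I$ contains all the indices, this is the right side of \eqref{EQN:SUP}.

By (i), every $u_\bn$ lies in $\mathcal S$. Lemma \ref{LEM:COMPACT}, applied at each stage, turns these almost everywhere limits into limits in $L^1_{\rm loc}$ that again lie in $\mathcal S$. It also gives the weak convergence of the measures.
\end{proof}

\section{The Potts Model on a Torus}\label{SEC:POTTS}

\subsection{Basic setup}
For a positive integer $q$, the partition function $Z_\Gamma(q,y)$ is the sum, over all maps $V\to\{1,\dots,q\}$, of $y$ raised to the number of monochromatic edges. Put $v:=y-1$. The Fortuin--Kasteleyn representation \cite{FK} is
\begin{equation}\label{EQN:FK}
Z_\Gamma(q,y)=\sum_{A\subseteq E}q^{k(A)}v^{|A|},
\end{equation}
where $k(A)$ is the number of components of $(V,A)$. It defines $Z_\Gamma$ for all complex $q$ as a monic polynomial of degree $|V|$, and $P_\Gamma(q)=Z_\Gamma(q,0)$. Throughout this section $y\ge0$ is fixed with $y\ne1$, and $Z_{m,n}(q):=Z_{\Gamma_{m,n}}(q,y)$.

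\subsection{Strips of fixed width}

\begin{proposition}\label{PROP:WIDTH}
Fix $m\ge3$. For almost every $q\in\C$, the limit $\rho_m(q):=\lim_{n\to\infty}|Z_{m,n}(q)|^{1/n}$ exists.
\end{proposition}

\begin{proof}
Let $(X,F)$ be the $m$-cycle and let $X'=\{x':x\in X\}$ be a disjoint copy of $X$. We build the sum \eqref{EQN:FK} one row at a time. A state is a set partition $\pi$ of $X\sqcup X'$, which records the connections made so far among the current row $X$ and the first row $X'$.

One step consists of choosing a set $B\subseteq F$ of edges in the current row and a set $S\subseteq X$ of vertices to be joined to the next row. Let $\pi\vee B$ be obtained from $\pi$ by merging the blocks that are joined by edges of $B$. The new state $\pi^{B,S}$ is obtained from $\pi\vee B$ by making each $x\in X\setminus S$ a singleton block. The number of components completed in this step is the number $c=c(\pi,B,S)$ of blocks of $\pi\vee B$ that are contained in $X\setminus S$. Define
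\[
M_{\pi',\pi}(q):=\sum_{(B,S)\,:\,\pi^{B,S}=\pi'}v^{|B|+|S|}q^{c(\pi,B,S)} .
\]
Let $\iota$ be the partition into the pairs $\{x,x'\}$, and let $b(\pi)$ be the number of blocks that remain when each $x$ is identified with $x'$. Then
\begin{equation}\label{EQN:TRANSFER}
Z_{m,n}(q)=\sum_\pi q^{b(\pi)}\big(M(q)^n\big)_{\pi,\iota}.
\end{equation}
It suffices to verify the hypothesis of Lemma \ref{LEM:MODULI} for $M$.

Let $s(\pi)$ be the number of $x\in X$ that are singleton blocks of $\pi$. If $\pi'=\pi^{B,S}$, then
\[
c\ \le\ m-|S|\ \le\ s(\pi').
\]
Equality holds throughout exactly when $X\setminus S$ is the set of all $x\in X$ that are singletons of $\pi\vee B$. In that case $\pi'=\pi\vee B$. Therefore, as $q\to\infty$,
\begin{equation}\label{EQN:LEADING}
M_{\pi',\pi}(q)=q^{s(\pi')}\big(L_{\pi',\pi}+O(1/q)\big),\qquad L_{\pi',\pi}:=v^{m-s(\pi')}\sum_{B\,:\,\pi\vee B=\pi'}v^{|B|}.
\end{equation}
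An off-diagonal entry $L_{\pi',\pi}$ vanishes unless $\pi'$ has fewer blocks than $\pi$. The diagonal entries are
\[
L_{\pi,\pi}=v^{m-s(\pi)}y^{e(\pi)},
\]
where $e(\pi)$ counts the edges of $F$ with both ends in one block of $\pi$, and $0^0=1$.

Suppose that $y=0$ and $e(\pi)>0$. Then the whole column $\pi$ of $M$ is zero, because toggling such an edge in $B$ changes the sign of a term and nothing else. Deleting these columns and the corresponding rows does not change the nonzero eigenvalues. So in all cases we may assume that every $L_{\pi,\pi}$ is nonzero.

Fix $0<\varepsilon<1/2$. Conjugate $M$ by a diagonal matrix so that its $(\pi',\pi)$ entry is multiplied by $\theta^{|\pi|-|\pi'|}$, where $|\pi|$ is the number of blocks. For small $\theta>0$ the off-diagonal entries of $L$ become as small as we like. Fix such a $\theta$ and apply Gershgorin's Theorem to the rows in \eqref{EQN:LEADING}. For all sufficiently large $|q|$, every nonzero eigenvalue of $M(q)$ has the form
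\[
q^{s}v^{m-s}y^{e}(1+w),\qquad|w|\le\varepsilon,\quad 0\le s,e\le m,\quad y^e>0 .
\]
When $|q|$ is large, two such numbers of equal modulus have the same $s$. Their ratio then has argument at most $2\arcsin\varepsilon$ in absolute value. Given $\zeta\ne1$ of modulus one, choose $\varepsilon$ with $2\arcsin\varepsilon<|\arg\zeta|$. Then $\zeta$ is not a ratio of nonzero eigenvalues of $M(q)$ for any large $|q|$.
\end{proof}

\subsection{A bound on the amplitudes}
Recall the function $\kappa$ from \eqref{EQN:KAPPA}.

\begin{proposition}\label{PROP:AMPL}
Fix $m\ge3$ and $q\in\C\setminus\{0\}$. There are finitely many complex numbers $c_i,\lambda_i$ such that
\[
Z_{m,n}(q)=\sum_ic_i\lambda_i^n\quad\text{for all }n\ge3,\qquad\text{and}\qquad\sum_i|c_i|\le e^{\kappa(q)m}.
\]
\end{proposition}

\begin{proof}
Draw $\Gamma_{m,n}=(V,E)$ in the flat torus $\mathbb T=\mathbb R^2/(m\Z\times n\Z)$.

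\medskip
\noindent\emph{Step 1: loops.}
The medial lattice consists of the diagonal segments that join the midpoint of a horizontal edge to the midpoint of an adjacent vertical edge. Four segments meet at the midpoint of each edge $e$. Given $A\subseteq E$, join these four in two pairs that each turn through a right angle. Do so without crossing $e$ if $e\in A$, and without crossing the dual edge if $e\notin A$. After rounding corners we obtain $\ell(A)$ disjoint simple closed curves, called \emph{loops}.

The loops form the boundary of a regular neighborhood of $(V,A)$ in $\mathbb T$. This surface has $k(A)$ components, total genus $g(A)\in\{0,1\}$, and Euler characteristic $|V|-|A|$. Hence $|V|-|A|=2k(A)-2g(A)-\ell(A)$, that is,
\begin{equation}\label{EQN:EULER}
2\big(k(A)-g(A)\big)=|V|-|A|+\ell(A).
\end{equation}

\medskip
\noindent\emph{Step 2: removing the genus.}
For $g=0$ and for $g=1$ one checks directly that
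\[
q^k=(2-q)\,q^{k-g}+(q-1)\,2^k(q/2)^{k-g}.
\]
For $r=1,2$ choose $\delta_r$ with $\delta_r^2=q/r$. By \eqref{EQN:FK} and \eqref{EQN:EULER},
\begin{equation}\label{EQN:TWO}
Z_{m,n}=(2-q)Y_1+(q-1)Y_2,\qquad Y_r:=\delta_r^{|V|}\sum_{A\subseteq E}r^{k(A)}(v/\delta_r)^{|A|}\,\delta_r^{\ell(A)}.
\end{equation}
The factor $r^{k(A)}$ is the number of maps $\sigma:V\to\{1,\dots,r\}$ that agree at the two ends of every edge of $A$. Fix $r$ and write $\delta=\delta_r$.

\medskip
\noindent\emph{Step 3: orienting the loops.}
Choose $\xi$ and $t$ with $\xi+\xi^{-1}=\delta$ and $t^4=\xi$. Put $R:=\max(|\xi|,|\xi|^{-1})$. Then $R\le1+|\delta|$, so $R^2\le2(1+|q|)$.

For an orientation $\omega$ of all the loops, let $\tau(\omega)$ be the number of left turns minus the number of right turns. Let $h_1(\omega)$ be the net number of rightward crossings of a vertical circle, and $h_2(\omega)$ the net number of upward crossings of a horizontal circle. These are the coordinates of the total homology class in $H_1(\mathbb T)=\Z^2$. Define
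\[
f(h_1,h_2):=\tfrac12\big(\xi^{\gcd(h_1,h_2)}+\xi^{-\gcd(h_1,h_2)}\big),\qquad\gcd(0,0):=0 .
\]
We claim that
\begin{equation}\label{EQN:ORIENT}
\delta^{\ell(A)}=\sum_\omega t^{\tau(\omega)}f\big(h_1(\omega),h_2(\omega)\big).
\end{equation}
A contractible loop has total turning $\pm2\pi$ and zero homology class, so its two orientations contribute the factor $t^4+t^{-4}=\delta$. A noncontractible simple loop on a flat torus has total turning zero. If there are $p$ such loops, then, being disjoint and simple, they have classes $\epsilon_1\gamma,\dots,\epsilon_p\gamma$ for a single primitive $\gamma\in\Z^2$. The signs $\epsilon_j$ are set by the orientations. So $\gcd(h_1,h_2)=|\sum\epsilon_j|$, and the sum of $f$ over all signs is $(\xi+\xi^{-1})^p=\delta^p$. This proves \eqref{EQN:ORIENT}.

\medskip
\noindent\emph{Step 4: transfer matrices.}
For $\varphi\in\Z$ and $\eta\in\C\setminus\{0\}$, define
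\[
Y(\varphi,\eta):=\delta^{|V|}\sum_{\substack{(A,\sigma,\omega)\\ h_2(\omega)=\varphi}}(v/\delta)^{|A|}\,t^{\tau(\omega)}\,\eta^{h_1(\omega)},
\]
with $\sigma$ as in Step 2. We may regard $\omega$ as an orientation of the individual medial segments, required to be consistent across each pairing. Then every weight and constraint is local:
\begin{itemize}
\item Each vertex carries the factor $\delta$.
\item Each edge $e$ carries a factor that depends only on whether $e\in A$, on $\sigma$ at its two ends, and on the orientations of the four segments at its midpoint.
\item Each segment crossing the vertical circle at abscissa $1/4$ carries $\eta$ or $\eta^{-1}$.
\end{itemize}

The horizontal circle at height $j+1/4$ crosses exactly $2m$ segments. Define the state at level $j$ to consist of their orientations together with the values of $\sigma$ on row $j$. There are $(4r)^m\le8^m$ states. The \emph{flux} of a state is the number of upward segments minus the number of downward ones. It is the same at every level and equals $h_2(\omega)$, so $|h_2(\omega)|\le2m$. Summing over all variables between two consecutive levels gives
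\[
Y(\varphi,\eta)=\Tr\big(M_{\varphi,\eta}^{\,n}\big),
\]
where the matrix $M_{\varphi,\eta}$ is indexed by the states of flux $\varphi$ and does not depend on $n$.

\medskip
\noindent\emph{Step 5: the amplitudes.}
For each $|\varphi|\le2m$ there is a finite expansion
\[
f(h_1,\varphi)=\sum_\eta b_{\varphi,\eta}\,\eta^{h_1}\quad\text{for all }h_1\in\Z,\qquad\sum_\eta|b_{\varphi,\eta}|\le2mR^{2m}.
\]
For $\varphi=0$ this is $\frac12\xi^{h_1}+\frac12\xi^{-h_1}$. For $\varphi\ne0$, the function $f(\cdot,\varphi)$ has period $|\varphi|\le 2m$ and is bounded by $R^{2m}$, and we take its discrete Fourier expansion. By \eqref{EQN:TWO} and \eqref{EQN:ORIENT},
\[
Y_r=\sum_{\varphi}\sum_\eta b_{\varphi,\eta}\Tr\big(M_{\varphi,\eta}^{\,n}\big).
\]
Write each trace as a sum of $n$th powers of eigenvalues, and insert the result in \eqref{EQN:TWO}. For each $r$, the numbers of states of the various fluxes add up to at most $8^m$. The total modulus of the coefficients is therefore at most
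\[
\big(|2-q|+|q-1|\big)\cdot2mR^{2m}\cdot8^m\ \le\ 6m(1+|q|)\big(16(1+|q|)\big)^m\ \le\ \big(48(1+|q|)^2\big)^m .
\]
The last step uses $6m\le3^m$ for $m\ge3$.
\end{proof}

\section{Proof of Theorems A and A'}\label{SEC:THMA}

Theorem A is the case $y=0$ of Theorem A'. The case $y=1$ is trivial, since then $Z_\Gamma=q^{|V|}$. For $y\ne1$ we verify the hypotheses of Theorem C with $d=2$ and $p_{m,n}=Z_{m,n}$, which is monic of degree $mn$.

By \eqref{EQN:FK} we have $|Z_{m,n}(q)|\le(1+|q|)^{mn}(1+|v|)^{2mn}$. This is Hypothesis (i).

By Proposition \ref{PROP:WIDTH}, for almost every $q$ we have
\[
\lim_{n\to\infty}u_{m,n}(q)=\frac1m\log\rho_m(q)\qquad\text{for all }m\ge3 .
\]
For such a $q\ne0$, Proposition \ref{PROP:AMPL} and Lemma \ref{LEM:POWER} give $|Z_{m,n}(q)|\le e^{\kappa(q)m}\rho_m(q)^n$. Equivalently,
\[
u_{m,n}(q)\le\frac1m\log\rho_m(q)+\frac{\kappa(q)}n\qquad\text{for all }m,n\ge3 .
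\]
This is Hypothesis (ii) for the index $n$, with $k=\kappa$. Since $\Gamma_{m,n}$ and $\Gamma_{n,m}$ are isomorphic, it also holds for the index $m$. Theorem C now gives both limits.

Finally, choose a metric for weak convergence, and choose $N(m)$ so that $\mu_{m,n}$ is within $1/m$ of $\mu_m$ for all $n\ge N(m)$. \qed

\section{Proof of Theorem B}\label{SEC:THMB}

Here $y=0$. Sokal \cite{Sbound} proved that the chromatic zeros of a graph of maximum degree $\Delta$ satisfy $|q|\le7.97\Delta$. So all the measures $\mu_{m,n}$, and all their limits, are supported in $\{|q|\le32\}$. For measures supported in a fixed disc, weak convergence implies convergence of the potentials in $L^1_{\rm loc}$. It follows that the function $u$ of Theorem C is $U^\mu$, and that
\begin{equation}\label{EQN:UMU}
U^\mu=\lim_{m\to\infty}\frac1m\log\rho_m\qquad\text{almost everywhere.}
\end{equation}
Part (ii) is now \eqref{EQN:SUP}. Below we use the fact that an inequality between subharmonic functions that holds almost everywhere holds everywhere.

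\begin{lemma}\label{LEM:ONE}
For every $m\ge3$, we have $\rho_m(q)\ge1$ for almost every $q$.
\end{lemma}

\begin{proof}
Put $\epsilon:=(-1)^m$, and let $q\ge2m$ be an integer. Then $P_{m,n}(q)=\Tr T^n$, where $T$ is indexed by the proper $q$-colorings of the $m$-cycle $X$ and has entries $T(\sigma,\sigma')=\prod_{x}\mathbf 1[\sigma_x\ne\sigma'_x]$. Choose $2m$ distinct colors $a_x,b_x$, for $x\in X$. The function
\[
\psi(\sigma):=\prod_{x\in X}\big(\mathbf 1[\sigma_x=a_x]-\mathbf 1[\sigma_x=b_x]\big)
\]
is supported on proper colorings. Summing one coordinate at a time gives $T\psi=\epsilon\psi$. Hence
\[
G(t,q):=\sum_{n\ge3}P_{m,n}(q)t^n
\]
has a pole at $t=\epsilon$ for every integer $q\ge2m$.

By \eqref{EQN:TRANSFER}, $G=G_1/G_2$ with coprime $G_1,G_2\in\C[t,q]$, where $G_2$ divides $\det(I-tM(q))$. Since $G_2(\epsilon,q)$ vanishes for infinitely many $q$, the polynomial $t-\epsilon$ divides $G_2$. It therefore does not divide $G_1$. So $G(\cdot,q)$ has a pole at $\epsilon$ for all but finitely many complex $q$, and its radius of convergence is then at most one.
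\end{proof}

\begin{proof}[Proof of part {\rm(i)}]
Lemma \ref{LEM:ONE} and \eqref{EQN:UMU} give $U^\mu\ge0$. Let $z\in\supp\mu$, and let $D$ be the disc of radius $r<1$ about $z$. The support has diameter at most $64$, so
\[
0\le U^\mu(z)\le\mu(D)\log r+\log64 . \qedhere
\]
\end{proof}

\begin{proof}[Proof of part {\rm(iii)}]
By part (ii), $U^{\mu_{m,n}}\le U^\mu+\kappa/m+\kappa/n$ almost everywhere. Passing to the limit gives $U^\nu\le U^\mu$.

Let $\Omega$ be the unbounded component of $\C\setminus\supp\mu$. The function $U^\nu-U^\mu$ is subharmonic and nonpositive on $\Omega$. It extends harmonically to $\infty$, with value $0$ there. By the maximum principle it vanishes on $\Omega$, and so $\nu(\Omega)=0$.

Thus $U^\mu-U^\nu$ is nonnegative and compactly supported, with Laplacian $2\pi(\mu-\nu)$. Since $\Delta|q|^2=4$,
\[
\int|q|^2\,d\mu-\int|q|^2\,d\nu=\frac2\pi\int(U^\mu-U^\nu)\,dA\ \ge\ 0 .
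\]
Equality forces $U^\nu=U^\mu$ almost everywhere, and hence $\nu=\mu$.
\end{proof}

\begin{proof}[Proof of part {\rm(iv)}]
A sequence of graphs of bounded degree is Benjamini--Schramm convergent if, for each radius, the distribution of the ball around a uniformly random vertex converges. Along such a sequence, $\int q^k\,d\mu_\Gamma$ converges for every $k$ \cite[Theorem 1.1]{AH}. Apply this to the sequence that alternates between the boxes $\Lambda_m$ and the tori $\Gamma_{m,\max(m,N(m))}$. Along the tori the limit is $\int q^k\,d\mu$, by Theorem A.
\end{proof}

\section{Fisher Zeros in Every Dimension}\label{SEC:FISHER}

\begin{proof}[Proof of Theorem D]
Let $(V,E)$ be the torus with sides $n_1,\dots,n_d\ge3$, so that $|E|=d|V|$. The polynomial $p_\bn(y):=Z(q,y)/q$ is monic of degree $|E|$. It satisfies $|p_\bn(y)|\le q^{|V|}\max(1,|y|)^{|E|}$, which gives Hypothesis (i) of Theorem C.

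Fix a direction $i$. The cross-section has $w=|V|/n_i$ vertices. Let $D(y)$ be the diagonal matrix, indexed by all $q^w$ colorings of the cross-section, whose entries are $y$ raised to the number of monochromatic edges in the cross-section. Let $J$ be the $q\times q$ matrix of ones. Then
\[
Z(q,y)=\Tr M(y)^{n_i},\qquad M(y):=D(y)\,\big(J+(y-1)I\big)^{\otimes w}.
\]
For real $y>1$, the matrix $M(y)$ is a product of two positive definite matrices, so its eigenvalues are positive. Lemma \ref{LEM:MODULI} therefore applies, and for almost every $y\in\C$ the limit $\rho$ of $|Z(q,y)|^{1/n_i}$ exists. Lemma \ref{LEM:POWER} gives $|Z(q,y)|\le q^w\rho^{n_i}$, and hence
\[
u_\bn(y)\le\frac{\log\rho}{dw}+\frac{\log q}{d\,n_i}.
\]
This is Hypothesis (ii), with $k=(\log q)/d$. Theorem C completes the proof.
\end{proof}

Proposition \ref{PROP:AMPL} is the only step in the proof of Theorem A that uses the embedding of the lattice in a surface. We do not know whether it has a substitute for the chromatic zeros of $\Z^d$ with $d\ge3$.

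\end{document}
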